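\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
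\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Exact Recovery Threshold in the General Hypergraph Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Tan located the exact recovery threshold of the general $d$-uniform hypergraph stochastic block model. Recovery is impossible if two communities have generalized Chernoff-Hellinger divergence below one. It is possible in polynomial time if all these divergences exceed one and the communities have distinct second-order degree profiles. This paper gives a short, self-contained proof of both statements. The main observation is that a weak spectral estimate, which follows from one union bound, is enough both to find the communities approximately and to halve the number of errors in each round of refinement. The proof needs no sharp random matrix bound, no trimming, and no splitting of the hypergraph. The resulting algorithm is deterministic and uses no model parameters. As a by-product, we show that the condition on second-order degree profiles can be dropped if running time is unrestricted.
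\end{abstract}

\section{Introduction}

In the stochastic block model (SBM)~\cite{holland}, the nodes of a random graph carry hidden labels, and the probability of an edge depends on the labels of its endpoints. When degrees are logarithmic, the possibility of recovering every label has a sharp threshold. It was found for two symmetric communities in~\cite{abh,mns} and for the general SBM by Abbe and Sandon~\cite{as}, who expressed it through the Chernoff-Hellinger divergence.

The $d$-uniform hypergraph SBM ($d$-HSBM)~\cite{gd} replaces edges by sets of $d$ nodes. After work on symmetric versions of this model~\cite{kbg,clw}, Zhang and Tan~\cite{zt} determined the threshold for arbitrary community proportions and hyperedge probabilities. Dumitriu and Wang~\cite{dw} extended their theorem to non-uniform hypergraphs and obtained optimal error rates. The existing proofs are long, mainly for three reasons.
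\begin{enumerate}
\item The initial clustering rests on a sharp bound for the operator norm of a trimmed random matrix with dependent entries. This bound is adapted from~\cite{clw} in~\cite{zt}, and concentration and regularization theorems are developed for the purpose in~\cite{dw}. Bounds of this kind are usually proved by the method of Kahn and Szemer\'edi~\cite{fks,fo}.
\item The initial clustering depends on the hyperedges that are later used to correct it. To deal with this, \cite{zt} splits the hypergraph in two, shows that most splits are well behaved, and compares likelihoods under the true and the estimated labels.
\item The two directions require separate large deviation calculations, and the converse in~\cite{zt} passes to an auxiliary random set of nodes.
\end{enumerate}

\subsection{Main Contributions}

We reprove the theorem of~\cite{zt} (Theorems~\ref{thm:converse} and~\ref{thm:ach} below) without these steps. The only outside tools are textbook facts, such as Chebyshev's inequality, Stirling's formula and Weyl's inequality.
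\begin{enumerate}
\item The signal has operator norm of order $\log n$, so we do not need to know that the noise has norm $O(\sqrt{\log n})$. The bound $O((\log n)^{0.95})$ suffices. It has a two-paragraph proof (Lemma~\ref{lem:op}) that works directly with hyperedges and involves no net and no trimming.
\item The same bound controls the effect of \emph{every} small set of wrong labels. Both stages of the algorithm can then be analyzed deterministically, and the question of dependence does not arise.
\item One formula for the probability of a degree profile (Lemma~\ref{lem:point}) serves both directions. The converse follows from it by a short second moment bound and an exchange of two labels.
\end{enumerate}
The argument also gives slightly more than is stated in~\cite{zt}; see Section~\ref{sec:results}. Section~\ref{sec:credit} identifies the ideas taken from earlier work.

\subsection{Organization}
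Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. The algorithm is given in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:proof}. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:conclusion} closes with open questions.

\section{Preliminaries and Problem Statement}\label{sec:model}

\subsection{Notation}
Write $[n]=\{1,\dots,n\}$, $\mathbb{N}=\{0,1,\dots\}$ and $L\triangleq\log n$. The indicator vector of a set $S$ is $\one_S$. A matrix $\A$ has columns $\A_v$, operator norm $\|\A\|_{\op}$ and Frobenius norm $\|\A\|_{\mathrm F}$. Implied constants depend only on the model parameters, and $n$ is always taken large enough in terms of them. ``With high probability'' means with probability $1-o(1)$.

\subsection{The $d$-uniform hypergraph stochastic block model}
Fix integers $k,d\ge2$, a probability vector $(p_1,\dots,p_k)$ with positive entries, and numbers $Q_{\T}\ge0$ indexed by the vectors $\T\in\mathbb{N}^k$ with sum $d$. Put $Q\triangleq\max\{1,\max_{\T}Q_{\T}\}$. The labels $\Z=(Z_1,\dots,Z_n)$ are independent with $\PP(Z_v=i)=p_i$, and community $i$ is $\V_i\triangleq\{v:Z_v=i\}$.

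The \emph{assignment} of a set of nodes under a labeling is the vector in $\mathbb{N}^k$ that counts its nodes with each label. Given $\Z$, each $d$-set $e\subseteq[n]$ is a hyperedge of $G$ independently, with probability
\[
q_{\T}\triangleq Q_{\T}\,L/n^{d-1},
\]
where $\T$ is the assignment of $e$ under $\Z$. Let $\xi_e$ be the indicator that $e$ is a hyperedge.

\subsection{Objective}
For labelings $\bs,\z\in[k]^n$, let $l(\bs,\z)$ be the minimum, over permutations $\pi$ of $[k]$, of the fraction of nodes $v$ with $\sigma_v\ne\pi(z_v)$.
\begin{definition}[Exact recovery]
An estimator $\widehat\Z$ computed from $G$ achieves exact recovery if $\PP(l(\widehat\Z,\Z)=0)\to1$.
\end{definition}

\section{Main Results and Discussions}\label{sec:main}

\subsection{Separation between communities}
Let $\M$ be the set of vectors in $\mathbb{N}^k$ with sum $d-1$, and let $\m\oplus i$ be $\m$ with its $i$-th entry increased by one. The \emph{degree profile} $\bmu_i\in[0,\infty)^{\M}$ and the \emph{second-order degree profile} $(P_{is})_{s\in[k]}$ of community $i$ are\footnote{In~\cite{zt} the product is written as $n^{1-d}\prod_s\binom{np_s}{m_s}$ and treated as a constant; we use its limit. The factor $1/p_s$ in $P_{is}$ is absent there, and has no effect on whether two profiles are equal.}
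\[
\mu_{i,\m}\triangleq Q_{\m\oplus i}\prod_{s=1}^k\frac{p_s^{m_s}}{m_s!},\qquad
P_{is}\triangleq\frac1{p_s}\sum_{\m\in\M}m_s\,\mu_{i,\m}.
\]
Let $\Xi$ be the set of model parameters for which two communities have the same second-order degree profile.

\begin{definition}[GCH-divergence]
For $\ba,\bb\in[0,\infty)^{\M}$, let
\[
D(\ba,\bb)\triangleq\sup_{0<t<1}\sum_{\m\in\M}\big(ta_{\m}+(1-t)b_{\m}-a_{\m}^tb_{\m}^{1-t}\big).
\]
The generalized Chernoff-Hellinger divergence between communities $i$ and $j$ is $D_+(i,j)\triangleq D(\bmu_i,\bmu_j)$.
\end{definition}

We use the divergence through the Poisson rate function
\[
I(\x\|\ba)\triangleq\sum_{\m\in\M}\Big(a_{\m}-x_{\m}+x_{\m}\log\frac{x_{\m}}{a_{\m}}\Big)\in[0,\infty],\qquad \x,\ba\in[0,\infty)^{\M}.
\]
Here $x\log(x/a)$ is $0$ if $x=0$, and is $\infty$ if $x>0=a$.

\begin{lemma}\label{lem:minmax}
$D(\ba,\bb)=\min_{\x}\max\{I(\x\|\ba),I(\x\|\bb)\}$.
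\end{lemma}
\begin{proof}
For $t\in[0,1]$, let $\x(t)$ have entries $a_{\m}^tb_{\m}^{1-t}$ where $a_{\m}b_{\m}>0$, and zero entries elsewhere. The function $f(t)=\sum_{\m}(ta_{\m}+(1-t)b_{\m}-x_{\m}(t))$ is continuous, so $D(\ba,\bb)=\max_{[0,1]}f$. Whenever $I(\x\|\ba)$ and $I(\x\|\bb)$ are finite,
\[
tI(\x\|\ba)+(1-t)I(\x\|\bb)=f(t)+I(\x\|\x(t)).
\]
Hence the larger of the two rates is at least $D(\ba,\bb)$. For equality, consider the continuous function $h(t)=I(\x(t)\|\ba)-I(\x(t)\|\bb)$. Take $t=1$ if $h(1)\ge0$, take $t=0$ if $h(0)\le0$, and otherwise take a zero of $h$. In each case the identity shows that the larger rate at $\x(t)$ equals $f(t)\le D(\ba,\bb)$.
\end{proof}

\subsection{Main results and discussions}\label{sec:results}

\begin{theorem}[Converse]\label{thm:converse}
If $\min_{i\ne j}D_+(i,j)<1$, then every estimator satisfies $\PP(l(\widehat\Z,\Z)=0)\to0$.
\end{theorem}

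\begin{theorem}[Achievability]\label{thm:ach}
If $\min_{i\ne j}D_+(i,j)>1$ and the model parameters are not in $\Xi$, then Algorithm~\ref{alg} achieves exact recovery in polynomial time.
\end{theorem}

We make three comments on these statements.
\begin{enumerate}
\item They are Theorems~1 and~2 of~\cite{zt}, with a different polynomial-time algorithm. Ours is deterministic and is not told $k$, the $p_i$ or the $Q_{\T}$. Some of the $Q_{\T}$ may be zero.
\item The proof follows a geometric picture. The normalized hyperedge counts of the nodes in $\V_i$ spread over the set $\{\x:I(\x\|\bmu_i)\le1\}$. By Lemma~\ref{lem:minmax}, these $k$ sets are disjoint exactly when $\min_{i\ne j}D_+(i,j)>1$.
\item Whether the threshold remains valid on $\Xi$ is left open in~\cite{zt}, and the corresponding assumption is kept in~\cite{dw}. Our second stage accepts any accurate starting point, which leads to the following answer. It is proved in Appendix~\ref{app:xi} and is not used elsewhere.
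\end{enumerate}

\begin{theorem}[Achievability without a time limit]\label{thm:xi}
If $\min_{i\ne j}D_+(i,j)>1$, then some estimator achieves exact recovery, whether or not the model parameters are in $\Xi$.
\end{theorem}

\subsection{Relation to earlier arguments}\label{sec:credit}
The plan of spectral clustering followed by local refinement is that of~\cite{zt,dw}. Our algorithm is closest to the one of Yun and Proutiere~\cite{yp} for graphs. It shares with theirs the thresholding of the spectrum, the passage to the Frobenius norm, and the $O(\log n)$ rounds of likelihood refinement with estimated parameters and no splitting. A min-max formula like Lemma~\ref{lem:minmax} also appears in~\cite{yp}, and~\cite{dw} refines iteratively in hypergraphs. Deriving a contraction of errors from an operator norm bound is familiar from the analysis of Lloyd's algorithm~\cite{lz} and the projected power method~\cite{wlzs}. The core nodes of Stage~1 are borrowed from density-based clustering~\cite{dbscan}.

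The second step of Lemma~\ref{lem:op} is a coarse form of the level set argument of Bilu and Linial~\cite{bl}. Ambiguous nodes were used for the converse in~\cite{as,zt}. Appendix~\ref{app:xi} uses a union bound over all labelings, as in~\cite{bc}. Our contribution is to show that crude versions of these ideas fit together into a complete proof.

\section{The Two-Stage Algorithm}\label{sec:alg}

The algorithm uses two statistics. The first is the symmetric $n\times n$ matrix $\A$ with zero diagonal in which $A_{uv}$ counts the hyperedges containing both $u$ and $v$. (It is called the hypergraph Laplacian in~\cite{zt}.) The second is the \emph{empirical profile} $\X_v(\bs)\in[0,\infty)^{\M}$ of a node $v$ under a labeling $\bs$:
\[
X_{v,\m}(\bs)\triangleq\frac1L\,\big|\{\text{hyperedges }e\ni v:\ e\setminus\{v\}\text{ has assignment }\m\text{ under }\bs\}\big|.
\]
All thresholds are set by the small parameter $\rho\triangleq L^{-1/50}$.

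\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{The hypergraph $G$}
\textbf{Stage 1: Spectral clustering}\;
Form $\hA$ from $\A$ by replacing each eigenvalue of absolute value at most $\rho^2L$ by zero\;
Represent each node $v$ by the point $\Y_v=(\sqrt n/L)\hA_v$\;
Call $v$ a \emph{core node} if $\|\Y_u-\Y_v\|_2\le2\rho$ for at least $\rho n$ nodes $u$\;
Join two core nodes if their points are within distance $6\rho$, and number the connected components $1,\dots,\widehat k$\;
Let $\sigma^{(0)}_v$ be the number of the component of $v$ if $v$ is a core node, and $1$ otherwise\;
\textbf{Stage 2: Local refinement}\;
For each label $i$, let $\ba_i$ be the average of $\X_v(\bs^{(0)})$ over $\{v:\sigma^{(0)}_v=i\}$, with $1/L$ added to every entry\;
\For{$t=1$ \KwTo $\lceil\log_2n\rceil$}{
$\sigma^{(t)}_v\leftarrow\argmin_i I\big(\X_v(\bs^{(t-1)})\,\|\,\ba_i\big)$ for all $v$, breaking ties arbitrarily\;
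}
\Output{$\widehat\Z=\bs^{(\lceil\log_2n\rceil)}$}
\caption{\textsc{Spectral clustering and refinement}}\label{alg}
\end{algorithm}

Stage~2 uses the number of labels found by Stage~1 in place of $k$. The algorithm computes one eigendecomposition, $O(n^2)$ distances, and $O(\log n)$ rounds of empirical profiles, so it runs in polynomial time.

\section{Theoretical Guarantees of Algorithm~\ref{alg} (Theorem~\ref{thm:ach})}\label{sec:proof}

Call a labeling \emph{typical} if $\big||\V_i|-np_i\big|\le n^{2/3}$ for all $i$. By Chebyshev's inequality, $\Z$ is typical with high probability. We fix a typical $\z$, condition on $\Z=\z$, and write $\X_v\triangleq\X_v(\z)$. All estimates are uniform in $\z$.

\subsection{Properties of the random hypergraph}

For $v\in\V_i$, the entries $LX_{v,\m}$ are independent binomial variables. Entry $\m$ has $N_{\m}=\prod_s\binom{|\V_s\setminus\{v\}|}{m_s}$ trials and success probability $q_{\m\oplus i}$, so its mean is
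\begin{equation}\label{eq:mean}
N_{\m}\,q_{\m\oplus i}=\big(1+O(n^{-1/3})\big)\mu_{i,\m}L.
\end{equation}

\begin{lemma}\label{lem:point}
Fix $C>0$. Uniformly over $v\in\V_i$ and over $\x$ with $L\x\in\mathbb{N}^{\M}$ and $\|\x\|_1\le C$,
\[
\PP(\X_v=\x)=n^{-I(\x\|\bmu_i)+o(1)}.
\]
\end{lemma}
\begin{proof}
By independence it suffices to treat one entry $\m$. Drop the subscripts and put $y=Lx$. If $\mu=0$, the entry is identically zero, in agreement with the formula. Otherwise, since $y=O(L)$, $N=\Omega(n)$ and $q=O(L/n)$, equation~\eqref{eq:mean} gives
\[
\binom Ny q^y(1-q)^{N-y}=(1+o(1))\,e^{-\mu L}\frac{(\mu L)^y}{y!}.
\]
By Stirling's formula, $y!=(y/e)^ye^{o(L)}$. The right side is therefore $\exp\{-L(\mu-x+x\log(x/\mu))+o(L)\}$.
\end{proof}

Our only exponential tail bound is the following form of Bennett's inequality~\cite{bennett}, proved in Appendix~\ref{app:bennett}.

\begin{lemma}\label{lem:bennett}
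Let $a,\lambda>0$. If $w_e\in[-1,1]$ and $\sum_{e:w_e\ne0}\E\xi_e\le\lambda$, then
$\PP\big(\sum_ew_e(\xi_e-\E\xi_e)\ge a\big)\le(1+a/\lambda)^{-a/2}$.
\end{lemma}

\begin{lemma}\label{lem:profiles}
Fix $\gamma>0$. With high probability:
\begin{enumerate}
\item[(i)] every node is in at most $5QL$ hyperedges, so that $\|\X_v(\bs)\|_1\le5Q$ for all $v$ and $\bs$;
\item[(ii)] $I(\X_v\|\bmu_{z_v})\le1+\gamma$ for all $v$;
\item[(iii)] the average of $\X_v$ over $v\in\V_i$ is $\bmu_i+o(1)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each expected degree is at most $QL$. By Lemma~\ref{lem:bennett} with $\lambda=QL$ and $a=4QL$, a given degree exceeds $5QL$ with probability at most $5^{-2QL}\le n^{-2}$.

(ii) The vector $\X_v$ has only $n^{o(1)}$ possible values of norm at most $5Q$. By Lemma~\ref{lem:point}, each value that violates (ii) has probability at most $n^{-1-\gamma+o(1)}$. Sum over these values and over $v$.

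(iii) Each entry of the average is a linear combination of the $\xi_e$ with coefficients $O(1/(nL))$. Since $\sum_e\E\xi_e\le QnL$, its variance is $O(1/(nL))$. Now use~\eqref{eq:mean} and Chebyshev's inequality.
\end{proof}

Let $\MM$ be the matrix with entries $M_{uv}=(L/n)P_{z_uz_v}$. It has rank at most $k$. For $u\in\V_i$ and $v\in\V_s$ with $u\ne v$, sorting the $d$-sets that contain $u$ and $v$ by the assignment $\mathbf{r}$ of their other $d-2$ nodes gives
\[
\E A_{uv}=\frac Ln\Big(\sum_{\mathbf{r}}Q_{\mathbf{r}\oplus s\oplus i}\prod_{h=1}^k\frac{p_h^{r_h}}{r_h!}+O(n^{-1/3})\Big).
\]
The sum equals $P_{is}$, by the substitution $\m=\mathbf{r}\oplus s$. Thus $\MM$ is symmetric, and the absolute row sums of $\E\A-\MM$ are $O(Ln^{-1/3})$. In particular, $\|\E\A-\MM\|_{\op}=o(1)$.

\begin{lemma}\label{lem:op}
With high probability, $\|\A-\MM\|_{\op}\le\rho^2L$.
\end{lemma}
\begin{proof}
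Let $\B=\A-\E\A$. Since $\rho^2L=L^{0.96}$, it suffices to prove $\|\B\|_{\op}=O(L^{0.95})$. Put $\alpha=L^{3/4}$ and $R=L^{1/20}$.

\emph{Step 1: Bounded vectors.} We claim that, with high probability,
\begin{equation}\label{eq:disc}
|\y^\top\B\y'|\le d^2\alpha|S|\quad\text{for all }S\subseteq[n]\text{ and all }\y,\y'\in[-1,1]^n\text{ supported on }S.
\end{equation}
By bilinearity, it is enough to bound $\y^\top\B\y'$ from above when all entries of $\y$ and $\y'$ on $S$ are $\pm1$. Fix such a triple with $|S|=s\ge1$. Then
\[
d^{-2}\,\y^\top\B\y'=\sum_ew_e(\xi_e-\E\xi_e),\qquad w_e=d^{-2}\sum_{u,v\in e,\ u\ne v}y_uy'_v\in[-1,1].
\]
The weight $w_e$ vanishes unless $|e\cap S|\ge2$, which holds for at most $s^2n^{d-2}$ sets $e$. Lemma~\ref{lem:bennett} with $\lambda=Qs^2L/n$ and $a=\alpha s$ bounds the probability of failure by
\[
\Big(1+\frac{\alpha n}{QsL}\Big)^{-\alpha s/2}\le\Big(\frac{2QsL}{\alpha^2n}\Big)^s,
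\]
where we used Bernoulli's inequality in the form $(1+x)^{\alpha/2}\ge\alpha x/2$. There are at most $(4en/s)^s$ triples with $|S|=s$. So~\eqref{eq:disc} fails with probability at most $\sum_{s\ge1}(8eQL/\alpha^2)^s=o(1)$.

\emph{Step 2: Arbitrary vectors.} Assume~\eqref{eq:disc} and Lemma~\ref{lem:profiles}(i). The absolute row sums of $\B$ are then at most $\Delta=6dQL$. Given a unit vector $\x$, let $S_j=\{v:R^j\le|x_v|<R^{j+1}\}$ for $j\in\mathbb{Z}$, and let $\x^{(j)}$ be the restriction of $\x$ to $S_j$. We bound $\x^\top\B\x=\sum_{i,j}(\x^{(i)})^\top\B\x^{(j)}$ in two parts.

If $u\in S_i$ and $v\in S_j$ with $|i-j|\ge2$, then one of $|x_u|,|x_v|$ exceeds $R$ times the other, so $|x_ux_v|\le(x_u^2+x_v^2)/R$. These pairs contribute at most $2\Delta/R$ in total. If $|i-j|\le1$, then on $S_i\cup S_j$ all $|x_v|$ lie in $[b,bR^2]$, where $b=R^{\min\{i,j\}}$. By~\eqref{eq:disc},
\[
|(\x^{(i)})^\top\B\x^{(j)}|\le d^2\alpha\,|S_i\cup S_j|\,b^2R^4\le d^2\alpha R^4\big(\|\x^{(i)}\|_2^2+\|\x^{(j)}\|_2^2\big).
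\]
Summing over these $i,j$ gives at most $6d^2\alpha R^4$. Hence $\|\B\|_{\op}\le2\Delta/R+6d^2\alpha R^4=O(L^{0.95})$.
\end{proof}

The rest of this section is deterministic.

\subsection{Theoretical guarantees of Stage 1}

\begin{theorem}\label{thm:stage1}
Suppose the model parameters are not in $\Xi$ and $\|\A-\MM\|_{\op}\le\rho^2L$. Then $\widehat k=k$ and $l(\bs^{(0)},\z)\le8k\rho^2$.
\end{theorem}
\begin{proof}
Since $\MM$ has rank at most $k$, Weyl's inequality shows that at most $k$ eigenvalues of $\A$ exceed $\rho^2L$ in absolute value. So $\hA-\MM$ has rank at most $2k$ and operator norm at most $2\rho^2L$. Let $\bc_i$ be the common value of $(\sqrt n/L)\MM_v$ for $v\in\V_i$. Then
\[
\sum_v\|\Y_v-\bc_{z_v}\|_2^2=\frac n{L^2}\|\hA-\MM\|_{\mathrm F}^2\le8k\rho^4n.
\]
Call $v$ \emph{good} if $\|\Y_v-\bc_{z_v}\|_2\le\rho$. At most $8k\rho^2n<\rho n$ nodes are not good. Outside $\Xi$, the quantity $\|\bc_i-\bc_j\|_2^2=\sum_s(|\V_s|/n)(P_{is}-P_{js})^2$ has a positive limit for $i\ne j$. Hence the centers $\bc_i$ are more than $12\rho$ apart.

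Each community has at least $\rho n$ good nodes, so every good node is a core node. Every core node is within $2\rho$ of a good node, and hence within $3\rho$ of a center. Two core nodes near the same center are joined, and two near different centers are not. There are therefore exactly $k$ components, each containing the good nodes of one community.
\end{proof}

\subsection{Theoretical guarantees of Stage 2}

\begin{theorem}\label{thm:stage2}
Suppose $\min_{i\ne j}D_+(i,j)=1+4\gamma$ with $\gamma>0$, and that the conclusions of Lemmas~\ref{lem:profiles} and~\ref{lem:op} hold. Started from any $\bs^{(0)}\in[k]^n$ with $l(\bs^{(0)},\z)\le8k\rho^2$, Stage~2 returns $\widehat\Z$ with $l(\widehat\Z,\z)=0$.
\end{theorem}
\begin{proof}
Stage~2 makes no use of the names of the labels, so we may assume that $\bs^{(0)}$ differs from $\z$ at no more than $8k\rho^2n$ nodes.

\emph{Step 1: Few wrong labels move the profiles little.} Let $\bs$ differ from $\z$ on a set $S$ with $|S|\le8k\rho^2n$. A hyperedge is counted differently in $\X_v(\bs)$ and $\X_v$ only if it contains $v$ and a node of $S\setminus\{v\}$. Hence $\|\X_v(\bs)-\X_v\|_1\le2(\A\one_S)_v/L$. The entries of $\MM$ are $O(L/n)$, so
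\[
\|\A\one_S\|_2\le\|\A-\MM\|_{\op}\sqrt{|S|}+\|\MM\one_S\|_2\le\rho^2L\sqrt{|S|}+O\big(L|S|/\sqrt n\big)=O\big(\rho L\sqrt{|S|}\big).
\]
It follows that
\begin{equation}\label{eq:stable}
\sum_v\|\X_v(\bs)-\X_v\|_1^2=O(\rho^2|S|).
\end{equation}

\emph{Step 2: The true profiles are classified with a margin.} By~\eqref{eq:stable} and the Cauchy-Schwarz inequality, $\sum_v\|\X_v(\bs^{(0)})-\X_v\|_1=o(n)$. Also, the set $\{v:\sigma^{(0)}_v=i\}$ differs from $\V_i$ in $o(n)$ nodes. Parts (i) and (iii) of Lemma~\ref{lem:profiles} now give $\ba_i=\bmu_i+o(1)$.

Let $v\in\V_i$ and $j\ne i$. By parts (i) and (ii), $\X_v$ is bounded and vanishes wherever $\bmu_i$ does. Therefore, uniformly in $v$,
\[
I(\X_v\|\ba_i)=I(\X_v\|\bmu_i)+o(1)\le1+2\gamma.
\]
As a supremum of continuous functions, $D$ is lower semicontinuous, so $D(\ba_i,\ba_j)\ge1+3\gamma$. Lemma~\ref{lem:minmax} then forces $I(\X_v\|\ba_j)\ge1+3\gamma$. Thus
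\begin{equation}\label{eq:margin}
I(\X_v\|\ba_j)-I(\X_v\|\ba_i)\ge\gamma.
\end{equation}

\emph{Step 3: Each round halves the errors.} The function $\x\mapsto I(\x\|\ba_j)-I(\x\|\ba_i)$ is affine with coefficients $\log(a_{i,\m}/a_{j,\m})$. These are at most $2\log L$ in absolute value, because all entries of $\ba_i$ and $\ba_j$ lie in $[1/L,L]$. Apply one round to a labeling $\bs$ as in Step~1. If $v\in\V_i$ receives a label $j\ne i$, the function is nonpositive at $\X_v(\bs)$, and~\eqref{eq:margin} gives $\|\X_v(\bs)-\X_v\|_1\ge\gamma/(2\log L)$. By~\eqref{eq:stable}, the number of such nodes is $O(\rho^2(\log L)^2|S|)$, which is at most $|S|/2$. By induction, fewer than one error remains after $\lceil\log_2n\rceil$ rounds.
\end{proof}

\subsection{The overall success probability}
With high probability, $\Z$ is typical and the conclusions of Lemmas~\ref{lem:profiles} and~\ref{lem:op} hold. On this event, Theorems~\ref{thm:stage1} and~\ref{thm:stage2} give $l(\widehat\Z,\Z)=0$. This proves Theorem~\ref{thm:ach}.\hfill$\square$

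\section{Proof of Converse (Theorem~\ref{thm:converse})}\label{sec:converse}

Let $i\ne j$ satisfy $D_+(i,j)<1$. By Lemma~\ref{lem:minmax}, there are a vector $\bnu$ and a constant $c>0$ with $I(\bnu\|\bmu_h)<1-2c$ for both $h\in\{i,j\}$. Let $\x=\lfloor L\bnu\rfloor/L$, rounded entrywise, so that $I(\x\|\bmu_h)\to I(\bnu\|\bmu_h)$. Condition on a typical $\z$, and call a node $v$ \emph{ambiguous} if $\X_v=\x$. Such a node has degree $L\|\x\|_1$, so it shares hyperedges with only $O(L)$ nodes.

\emph{Step 1: Both communities have many ambiguous nodes.} Fix $h\in\{i,j\}$. Let $W$ be the number of ambiguous nodes in $\V_h$, and let $\beta$ be the probability that a given node of $\V_h$ is ambiguous. Lemma~\ref{lem:point} gives $\E W=|\V_h|\beta\ge n^{2c}$.

For distinct $u,v\in\V_h$, let $F$ be the event that no hyperedge contains both. Then $\PP(F)\ge1-QL/n$, and $\X_u,\X_v$ are independent given $F$. Hence
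\[
\PP(\X_u=\X_v=\x,\ F)=\frac{\PP(\X_u=\x,\ F)\,\PP(\X_v=\x,\ F)}{\PP(F)}\le(1+o(1))\beta^2.
\]
The ordered pairs of ambiguous nodes of $\V_h$ that coincide or share a hyperedge number at most $O(L)W$. So
\[
\E W^2\le O(L)\,\E W+(1+o(1))(\E W)^2=(1+o(1))(\E W)^2.
\]
By Chebyshev's inequality, $W\ge n^{2c}/2$ with high probability. In particular, with high probability there are an ambiguous $u\in\V_i$ and at least $n^c$ ambiguous nodes $v\in\V_j$ that share no hyperedge with $u$.

\emph{Step 2: Exchanging two ambiguous nodes preserves the posterior.} For a hypergraph $g$, let $g_{\T}$ be the number of its hyperedges with assignment $\T$ under $\z$, and let $n_{\T}=\prod_s\binom{|\V_s|}{T_s}$. Then
\[
\PP(\Z=\z,G=g)=\prod_sp_s^{|\V_s|}\prod_{\T}q_{\T}^{\,g_{\T}}(1-q_{\T})^{n_{\T}-g_{\T}}.
\]
Exchange the labels of a pair $u,v$ from Step~1. The community sizes do not change. For each $\m$, exactly $Lx_{\m}$ hyperedges at $u$ move from assignment $\m\oplus i$ to $\m\oplus j$, and equally many at $v$ move the other way. So no $g_{\T}$ changes, and neither does the joint probability.

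Thus, with high probability, at least $n^c$ labelings have the same posterior probability as $\Z$, and this probability is at most $n^{-c}$. Given $G$ and any internal randomness of the estimator, at most $k!$ labelings $\z$ satisfy $l(\widehat\Z,\z)=0$. Those among them of posterior probability at most $n^{-c}$ have total posterior probability at most $k!\,n^{-c}$. Therefore
\[
\PP\big(l(\widehat\Z,\Z)=0\big)\le k!\,n^{-c}+o(1)\to0,
\]
which proves Theorem~\ref{thm:converse}.\hfill$\square$

\section{Conclusion, Discussions, and Future Directions}\label{sec:conclusion}

The exact recovery threshold of the general $d$-HSBM follows from two estimates: the probability of a single degree profile, and a spectral bound that beats the signal by a small power of $\log n$. The brevity has a cost. Our exponents are not optimized and the guarantees are purely asymptotic. We also do not obtain the optimal error rates below the threshold or the wider range of densities treated in~\cite{dw}.

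Two questions are not settled here.
\begin{enumerate}
\item For parameters in $\Xi$, the estimator of Theorem~\ref{thm:xi} takes exponential time. By Theorem~\ref{thm:stage2}, an efficient algorithm only has to reach an error fraction of $8k\rho^2$. We do not know when this is possible.
\item As in~\cite{zt}, the boundary case $\min_{i\ne j}D_+(i,j)=1$ is not covered. It would require the factors $n^{o(1)}$ that Lemma~\ref{lem:point} discards.
\end{enumerate}

\appendices

\section{Proof of Lemma~\ref{lem:bennett}}\label{app:bennett}
For $\theta>0$ and $|w|\le1$, comparing power series gives $e^{\theta w}-1-\theta w\le e^\theta-1-\theta\le\theta(e^\theta-1)/2$. A Bernoulli variable $\xi$ with mean $q$ satisfies $\E e^{\theta w(\xi-q)}\le\exp\{q(e^{\theta w}-1-\theta w)\}$. By independence and Markov's inequality, the probability in the lemma is at most $\exp\{-\theta a+\lambda\theta(e^\theta-1)/2\}$. For $\theta=\log(1+a/\lambda)$ this equals $e^{-\theta a/2}=(1+a/\lambda)^{-a/2}$.\hfill$\square$

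\section{Proof of Theorem~\ref{thm:xi}}\label{app:xi}
Replace Stage~1 by an exhaustive search for a labeling $\bs^{(0)}\in[k]^n$ that minimizes
\[
\Phi(\bs)\triangleq\max_{\bt\in[k]^n}\ \min_{\bb_1,\dots,\bb_k\in\mathbb{R}^{\M}}\ \sum_v\|\X_v(\bt)-\bb_{\sigma_v}\|_1.
\]
Lemmas~\ref{lem:profiles} and~\ref{lem:op} and Theorem~\ref{thm:stage2} do not involve $\Xi$. It therefore suffices to show that $l(\bs^{(0)},\z)=O(L^{-1/3})$ with high probability, for typical $\z$.

First, with high probability,
\begin{equation}\label{eq:uniform}
\sum_v\|\X_v(\bt)-\E\X_v(\bt)\|_1\le dnL^{-1/3}\qquad\text{for all }\bt\in[k]^n.
\end{equation}
Indeed, for each $\bt$ the left side is a maximum, over $2^{n|\M|}$ choices of signs, of sums $(d/L)\sum_ew_e(\xi_e-\E\xi_e)$ with $|w_e|\le1$. By Lemma~\ref{lem:bennett} with $\lambda=QnL$ and $a=nL^{2/3}$, each sum exceeds the right side with probability $e^{-\Omega(nL^{1/3})}$. There are only $e^{O(n)}$ choices of $\bt$ and signs.

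If $z_u=z_v$, then $\E\X_u(\bt)-\E\X_v(\bt)=O(1/n)$. This is because, for each $(d-1)$-set $f$ avoiding $u$ and $v$, the sets $f\cup\{u\}$ and $f\cup\{v\}$ are hyperedges with the same probability, while only $O(n^{d-2})$ sets contain both nodes. So~\eqref{eq:uniform} gives $\Phi(\bs^{(0)})\le\Phi(\z)=O(nL^{-1/3})$. Taking $\bt=\z$ in the definition of $\Phi(\bs^{(0)})$, and using~\eqref{eq:uniform} and~\eqref{eq:mean}, we obtain vectors $\bb_1,\dots,\bb_k$ with
\[
\sum_v\big\|\bmu_{z_v}-\bb_{\sigma^{(0)}_v}\big\|_1=O(nL^{-1/3}).
\]
The $\bmu_i$ are distinct, since their divergences are positive. Let $\delta=\min_{i\ne j}\|\bmu_i-\bmu_j\|_1$, and call $v$ good if its term in the last sum is less than $\delta/2$. All but $O(nL^{-1/3})$ nodes are good, so every community has good nodes. Good nodes of different communities have different labels under $\bs^{(0)}$. As there are $k$ communities and only $k$ labels, $\bs^{(0)}$ agrees with $\z$ on all good nodes, up to a permutation of the labels.\hfill$\square$

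\end{document}
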